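# Coupling-independent tomography of flavoured leptogenesis with primordial gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar that gives mass to the right-handed neutrinos can drive an early matter epoch, which leaves two peaks and a dip in a blue spectrum of inflationary Gravitational Waves (GWs). These features have so far been converted into a leptogenesis scale by assuming a relation between the gauge and quartic couplings, a common heavy mass, and a Higgs portal generated by neutrino loops alone. We remove these restrictions. For any smooth $U(1)_{B-L}$ transition, any seesaw Yukawa matrix and any portal that does not cancel the neutrino loop, we bound the lightest heavy mass $M_1$ from above and below in terms of the three characteristic frequencies. For example, peaks at 0.1 mHz and 100 Hz with a dip at 1 mHz imply $2\times10^7\lesssim M_1/{\rm GeV}\lesssim4\times10^8$, and hence three-flavour leptogenesis. We exhibit a spectrum for which the window is filled from end to end. We also obtain a ceiling on the entropy production, which excludes a prolonged matter epoch in the one-flavour regime when the breaking scale obeys the pulsar-timing limit on cosmic strings. Finally, we find that at the existing three-flavour benchmarks the plasma absorbs the scalar condensate, and a thermal relic drives the matter epoch instead.

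## I. Introduction

GWs produced during inflation keep a record of the expansion rate at the time when each mode re-enters the horizon. If their spectrum is blue, $\Omega_{\rm GW}\propto f^{n_T}$ with $n_T>0$, planned detectors can read this record over many decades in frequency. A particle model that changes the expansion rate can then be studied through the distortion it causes. This approach is known as GW tomography [1,2].

Thermal leptogenesis [3] is a natural target, since its scale is usually far beyond the reach of colliders. The mass of the decaying right-handed (RH) neutrino also decides how many lepton flavours the plasma resolves [4]. One flavour is resolved above $10^{12}$ GeV (1FL), two between $10^9$ and $10^{12}$ GeV (2FL), and three below $10^9$ GeV (3FL).

Chianese, Datta, Samanta and Saviano [1] proposed to distinguish these regimes through a matter epoch driven by the $B-L$ scalar, building on Refs. [2,5]. They take the scalar to be a coherent condensate that decays through a Higgs portal induced by neutrino loops. They also fix the gauge coupling $g$, set the quartic coupling to $\lambda=g^3$, and use a single RH neutrino mass. The low-frequency peak and the dip then determine that mass.

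The proposal has since been extended to a LISA Fisher forecast at fixed $g$ [6], and to cosmic strings [7] and induced GWs [8], where $g$ is scanned along $\lambda=g^3$. More generally, Ghoshal, Spalding and White [9] showed that the two features of any such epoch measure the width of the long-lived particle and the product of its mass and yield. Going further requires the couplings and the production mechanism. The link to a heavy mass is more direct if an RH neutrino itself dominates the universe, but that neutrino must be almost decoupled [10].

In this article we ask what the spectrum says about the RH neutrino masses when the couplings are unknown. The question matters because two of the usual inputs fail at the 3FL benchmarks of Ref. [1]. There, as we show, the condensate is absorbed by the plasma, and gauge loops contribute to the portal far more than neutrino loops do.

We therefore work with inequalities. The scalar yield has a ceiling, so the dip bounds the scalar mass, and with it $M_1$, from below. The neutrino loop sets a floor on the width, so the first peak bounds $M_1^3$ from above in terms of one combination of the scalar mass and vacuum expectation value. For a smooth transition this same combination is bounded by the reheating temperature, which the second peak measures. No coupling is left in either bound.

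Sec. II sets out the model and treats the abundance and lifetime of the scalar. Sec. III relates them to the spectrum. In Sec. IV we derive the mass window and its consequences for the flavour regimes, and Sec. V is a summary. Two appendices contain the rate and loop calculations. The treatment is analytic throughout.

## II. Scalar field dynamics and the right-handed neutrino masses

We consider the gauged $U(1)_{B-L}$ seesaw with three RH neutrinos,

$$
-\mathcal L\supset\Big(F_{\alpha i}\,\overline{L_\alpha}\tilde HN_i+\frac{y_i}{\sqrt2}\,\Phi\,\overline{N_i^c}N_i+{\rm h.c.}\Big)+\lambda\Big(|\Phi|^2-\frac{v^2}{2}\Big)^2+\lambda_p|\Phi|^2H^\dagger H .\tag{1}
$$

The field $\Phi=(v+\phi)/\sqrt2$ has $B-L$ charge 2. The masses are $m=\sqrt{2\lambda}\,v$ for $\phi$, $M_{Z'}=2gv$ for the gauge boson, and $M_i=y_iv$ for the RH neutrinos, with $M_1\le M_2\le M_3$. Our $g,y_i,v$ correspond to $g',f_N,v_\Phi$ of Ref. [1], whose expressions for $M_{Z'}$ and the thermal mass differ from ours by numerical factors.

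In radiation domination the Hubble rate is $\mathcal H=bT^2/M_P$. Here $M_P=2.435\times10^{18}$ GeV, and $b=3.42$ for $g_*=106.75$.

The plasma adds $cT^2$ to the curvature of the potential at the origin. The origin becomes unstable at

$$
T_c^2=\frac{\lambda v^2}{c},\qquad c=g^2+\frac\lambda3+\frac1{12}\sum_iy_i^2 .
$$

Defining $\chi\equiv c^{3/2}/\lambda$, we obtain the identity

$$
m\,v^2=\sqrt2\,\chi\,T_c^3 .\tag{2}
$$

When the gauge term dominates $c$, the order parameter of the transition is proportional to $g^3/\lambda\simeq\chi$. The smoothness condition $\lambda\gtrsim g^3$ of Ref. [1] thus becomes $\chi\lesssim1$.

Let $Y$ be the number of $\phi$ quanta per unit entropy. Ref. [1] converts the whole vacuum energy at $T_c$ into quanta at rest. In our notation this gives

$$
Y_{\rm vac}=\frac{\lambda v^4/4}{m\,s(T_c)}=1.45\,\chi\,Y_{\rm th},\qquad Y_{\rm th}=\frac{45\,\zeta(3)}{2\pi^4g_*}=2.60\times10^{-3},\tag{3}
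$$

where $s$ is the entropy density and $Y_{\rm th}$ is the yield of a relativistic scalar in equilibrium.

The scalar decays through the vertex $-\mu\,\phi H^\dagger H$. We write $\mu=\mu_N+\mu_{\rm rest}$, where $\mu_N$ is the neutrino loop and $\mu_{\rm rest}$ contains $\lambda_pv$ and all other loops. Our analysis rests on four assumptions.

1. The scalar is the only long-lived heavy state, and $m\le M_1,\,M_{Z'}$.
2. The transition is smooth, $\chi\le1$, and takes place after reheating, $T_c\le T_R$.
3. Any non-thermal $\phi$ population present after the transition has a yield of at most $Y_{\rm vac}$.
4. The neutrino loop is not cancelled: $|\mu|\ge\mu_N/\Delta$, where $\Delta\ge1$ measures the tuning that one tolerates.

These are weaker forms of the assumptions of Ref. [1], where $\lambda=g^3$, $Y=Y_{\rm vac}$ and $\mu\simeq\mu_N$. In particular, $\Delta=1$ covers every $\mu_{\rm rest}\ge0$ and every $\mu_{\rm rest}\le-2\mu_N$, however large. We keep $\chi$ explicit in the main bounds, so they also apply where large $y_i$ push $\chi$ above one.

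### A. The abundance

Emission and absorption of single quanta change the occupation number of each comoving mode according to

$$
\dot n_p=-\gamma_p\,(n_p-n_p^{\rm eq}),\qquad\gamma_p\ge0 .
$$

The solution is a weighted average of the initial value and of past equilibrium values. Every equilibrium value is at most $(e^{p/T}-1)^{-1}$. This envelope does not decrease with time, because $aT$ does not, and it corresponds to a yield of at most $Y_{\rm th}$. Pair processes obey $\dot Y\propto-(Y^2-Y_{\rm eq}^2)$ and cannot raise $Y$ above equilibrium either. Adding the non-thermal population, we have

$$
Y\le\eta\,Y_{\rm th},\qquad\eta=1+1.45\,\chi\le2.45 .\tag{4}
$$

No interaction rate enters Eq. (4). The rates decide whether the thermal ceiling is reached, and they are controlled by

$$
d\equiv\frac{g^3M_P}{v}.
$$

For $m\le M_{Z'}/10$ and $T_c\ge4M_{Z'}$, we compute two optical depths in Appendix A:

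$$
D_0\simeq6\times10^{-3}\,d\,\frac{M_{Z'}^2}{m^2},\qquad D_1\gtrsim0.11\,d .\tag{5}
$$

The first is the time-integrated damping rate of the condensate energy, which is reduced by $e^{-D_0}$. The second is the integrated rate at which $\phi f\leftrightarrow Z'f$ scattering on Standard Model (SM) fermions $f$ brings $Y$ to equilibrium.

For $d\ge25$ we have $D_0\gtrsim15$ and $D_1\gtrsim2.7$. The condensate then disappears, so that $\eta\simeq1$, and a thermal population replaces it. Both processes are Boltzmann suppressed below $M_{Z'}$. For $d$ of a few tens the scalar therefore decouples while relativistic, and $Y\simeq Y_{\rm th}$ at the 10–20% level. The matter epoch begins at

$$
T_{\rm dom}=\tfrac43\,mY\simeq m/290 .
$$

The 3FL benchmarks BP3a and BP3b of Ref. [1] have $g=10^{-2}$, $\lambda=10^{-6}$ and $M_i=1.3\times10^8$ GeV, with $v=3.9\times10^{10}$ GeV and $9.5\times10^{10}$ GeV respectively. They give $d\simeq62$ and $26$, and $D_0\simeq75$ and $31$. The condensate survives at neither point. A matter epoch can still occur, but with $T_{\rm dom}$ about 5.5 times the value quoted there.

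Ref. [8] argued that thermal friction stays below both $m$ and $\mathcal H$. We agree that the oscillations are underdamped. At these points, however, the friction exceeds $\mathcal H$ for $T\sim M_{Z'}$.

### B. The lifetime

To first order in $H^\dagger H$, the heavy squared masses are $M_i^2+2(F^\dagger F)_{ii}H^\dagger H$. The one-loop potential then contains the familiar correction to the Higgs mass [11,12],

$$
V\supset-\frac{H^\dagger H}{8\pi^2}\sum_i(F^\dagger F)_{ii}\,M_i^2\Big(\ln\frac{M_i^2}{\Lambda^2}-1\Big).
$$

Here $\Lambda$ is the scale at which $\lambda_p$ is specified. As in Ref. [1], we take $\Lambda=10^{16}$ GeV, and we assume $M_3<\Lambda/2$. Since $M_i\propto v+\phi$, differentiation with respect to $\phi$ gives the radiative portal (cf. Ref. [13])

$$
\mu_N=\frac{1}{2\pi^2v_h^2\,v}\sum_i\tilde m_i\,M_i^3\,L_i,\qquad\tilde m_i=\frac{v_h^2(F^\dagger F)_{ii}}{M_i},\qquad L_i=\ln\frac{\Lambda}{M_i},\tag{6}
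$$

with $v_h=174$ GeV. The logarithm stops at $M_i$, where the neutrino decouples, and does not run down to the decay temperature. We work at leading-logarithmic order. External momenta give corrections of relative size $m^2/(M_1^2L_1)$, which are small by assumption 1.

The Yukawa matrix can be eliminated from Eq. (6). Up to a sign, the light neutrino mass matrix is $\sum_ia_ia_i^T$, where $(a_i)_\alpha=v_hF_{\alpha i}/\sqrt{M_i}$ and $|a_i|^2=\tilde m_i$. The sum of the singular values of a matrix obeys the triangle inequality. Moreover, subtracting one rank-one term leaves a matrix whose norm is at least the second singular value of the original. With the measured mass splittings, these two standard facts give

$$
\sum_i\tilde m_i\ge\sum m_\nu\ge0.058~{\rm eV},\qquad\tilde m_2+\tilde m_3\ge0.0086~{\rm eV}.\tag{7}
$$

Similar reasoning underlies the naturalness bounds of Ref. [12]. All terms in Eq. (6) are positive, and $M^3\ln(\Lambda/M)$ increases with $M$. Hence

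$$
\mu_N\ge\frac{M_1^3L_1}{\mathcal M\,v},\qquad\mathcal M\equiv\frac{2\pi^2v_h^2}{0.058~{\rm eV}}=1.03\times10^{16}~{\rm GeV}.
$$

For $m$ well above the electroweak scale, the width into the four components of the Higgs doublet is $\mu^2/(8\pi m)$. Other channels only add to the total width $\Gamma$. Assumption 4 now gives

$$
M_1^3\,L_1\le\Delta\,\mathcal M\,\big(8\pi\,\Gamma\,m\,v^2\big)^{1/2}.\tag{8}
$$

Eq. (8) should not in general be replaced by an equality. The two-loop $Z'$–top contribution to $\mu$, known from naturalness studies [14], is evaluated in Appendix B. At BP3a and BP3b it exceeds the minimal $\mu_N$ by factors of about 40 and 250. Setting the portal to zero at $\Lambda$ therefore does not make the lifetime a function of the neutrino parameters alone.

## III. Imprints of the scalar epoch on the GW spectrum

The effect of a matter epoch on inflationary GWs is well known [15,9]. We derive the asymptotic form of the spectrum here in order to fix the coefficients used below.

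We write $\Omega_{\rm GW}=R(f)\,\Omega_0(f)$, where $\Omega_0\propto f^{n_T}$ is the spectrum for uninterrupted radiation domination. In conformal time $\tau$, tensor modes obey

$$
h_k''+2\frac{a'}{a}h_k'+k^2h_k=0 .
$$

The regular solution is $\sin(k\tau)/(k\tau)$ in radiation domination and $3j_1(k\tau)/(k\tau)$ in matter domination. After horizon entry, the envelope of $ah_k$ is conserved. It equals $a^2\mathcal H/k$ for entry during radiation domination, and $3a^3\mathcal H^2/(4k^2)$ for entry during matter domination. The function $R$ is the squared ratio of this envelope to its value in the final radiation era.

Let $\kappa$ be the factor by which the decays increase the comoving entropy. They increase $(a^2\mathcal H)^2$ by $\kappa^{4/3}$. With a matter-like inflaton era before reheating, as in Ref. [1], we obtain

$$
R(f)\simeq\begin{cases}1,&f\ll f_{\rm low},\\ (f_{\rm low}/f)^2,&f_{\rm low}\ll f\ll f_{\rm dip},\\ \kappa^{-4/3},&f_{\rm dip}\ll f\ll f_{\rm high},\\ \kappa^{-4/3}(f_{\rm high}/f)^2,&f\gg f_{\rm high}.\end{cases}\tag{9}
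$$

For $0<n_T<2$ the three breaks appear as the first peak, the dip and the second peak. The first two satisfy

$$
2\pi a_0f_{\rm low}=\frac34\,\frac{(a^3\mathcal H^2)_{\rm scalar\ era}}{(a^2\mathcal H)_{\rm final\ era}},\qquad\kappa=\Big(\frac{f_{\rm dip}}{f_{\rm low}}\Big)^{3/2}.\tag{10}
$$

The numerator in Eq. (10) equals $mYa^3s/(3\kappa M_P^2)$, where $a^3s$ is the final comoving entropy. Using $s=4M_P^2\mathcal H^2/T$, we find

$$
\kappa f_{\rm low}=mY\,\frac{a\mathcal H}{2\pi a_0T}=2.65\times10^{-8}~{\rm Hz}\,\Big(\frac{mY}{\rm GeV}\Big).\tag{11}
$$

To extract the width, define $a_\Gamma$ by $a^3\rho_\phi=3M_P^2\Gamma^2a_\Gamma^3$ before the decays begin. For $\kappa\gg1$, the mean scale factor at decay is

$$
\int a\,\Gamma e^{-\Gamma t}\,dt=I\,a_\Gamma,\qquad I\simeq1.09 .
$$

This constant is due to Scherrer and Turner [16], and is equivalent to the coefficient 1.83 in their entropy formula. It follows that $a^2\mathcal H=I^{1/2}a_\Gamma^2\Gamma$ in the final era.

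Define $T_{\rm dec}$ by $bT_{\rm dec}^2/M_P=\Gamma$. Eq. (10) then places $f_{\rm low}$ at $\tfrac34I^{-3/4}=0.703$ times the horizon frequency at $T_{\rm dec}$. The same calculation applies to the inflaton, followed by an extra redshift $\kappa^{-1/3}$. Thus

$$
f_{\rm low}=1.86\times10^{-8}~{\rm Hz}\,\frac{T_{\rm dec}}{\rm GeV}=15.7~{\rm Hz}\,\Big(\frac{\Gamma}{\rm GeV}\Big)^{1/2},\qquad f_{\rm high}=1.86\times10^{-8}~{\rm Hz}\;\kappa^{-1/3}\,\frac{T_R}{\rm GeV}.\tag{12}
$$

The scalings of $f_{\rm low}$ and $f_{\rm dip}$ agree with the template fits of Ref. [9], whose coefficients are 25–30% larger than these asymptotic ones.

For moderate $\kappa$ the breaks overlap. We then take Eqs. (11) and (12) to define $(f_{\rm low},\kappa,f_{\rm high})$ in terms of $(\Gamma,mY,T_R)$, the three quantities that a fit to the full spectrum returns. None of these relations involves $n_T$ or the tensor amplitude.

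## IV. Results

### A. The mass window

Assumption 1 and Eq. (4) give $M_1\ge m\ge mY/(\eta Y_{\rm th})$. With Eq. (11), this becomes

$$
\boxed{\,M_1\ge\frac{M_L}{\eta},\qquad M_L=1.45\times10^7~{\rm GeV}\;\kappa\;\frac{f_{\rm low}}{\rm mHz}\,}\tag{13}
$$

For the upper bound, note that Eq. (8) depends on the scalar potential only through $mv^2$. By Eq. (2) and assumption 2, $mv^2\le\sqrt2\,\chi T_R^3$. Therefore

$$
M_1^3L_1\le\Delta\,\mathcal M\,\big(8\sqrt2\,\pi\,\chi\,\Gamma\,T_R^3\big)^{1/2}.
$$

Inserting Eq. (12), we obtain

$$
\boxed{\,M_1\le4.6\times10^7~{\rm GeV}\;(\Delta\,\ell)^{1/3}\,(\chi\kappa)^{1/6}\Big(\frac{f_{\rm low}}{\rm mHz}\Big)^{1/3}\Big(\frac{f_{\rm high}}{\rm Hz}\Big)^{1/2}\,}\tag{14}
$$

Here $\ell=16/L_1$, which varies only from 0.8 to 1.7 between $10^7$ and $10^{12}$ GeV. Setting $\chi=1$ and $\eta=2.45$ covers every smooth transition.

Eqs. (13) and (14) are our main result. They hold for all $g$, $\lambda$, $y_i$, $F_{\alpha i}$ and $\lambda_p$ allowed by assumptions 1–4, whether the scalar is a condensate, a thermal relic or a mixture of the two.

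The second peak may lie above the accessible frequencies. There are then two other ways to bound $mv^2$.

The first uses a limit $v\le v_{\max}$. The transition produces cosmic strings, and if these are stable, pulsar timing requires $G\mu_{\rm string}\lesssim7\times10^{-11}$ [7]. Up to a logarithm of the couplings, this means $v_{\max}\simeq10^{14}$ GeV. With $m\le M_1$, Eq. (8) gives $M_1^{5/2}L_1\le\Delta\mathcal Mv_{\max}\sqrt{8\pi\Gamma}$, or

$$
M_1\le1.3\times10^{10}~{\rm GeV}\,\Big(\Delta\,\ell\;\frac{f_{\rm low}}{\rm mHz}\;\frac{v_{\max}}{10^{14}~{\rm GeV}}\Big)^{2/5}.\tag{15}
$$

The second applies in the region $d\ge25$, which contains the thermalised points of Sec. II A. Smoothness gives $g^3\le c^{3/2}\le\lambda=m^2/(2v^2)$. Combining this with $v\le g^3M_P/25$, we find $v^3\le m^2M_P/50$. Using $m\le M_1$ again, we get $M_1^{11/6}L_1\le\Delta\mathcal M(M_P/50)^{1/3}\sqrt{8\pi\Gamma}$, or

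$$
M_1\le1.6\times10^{9}~{\rm GeV}\,\Big(\Delta\,\ell\;\frac{f_{\rm low}}{\rm mHz}\Big)^{6/11}\qquad(d\ge25).\tag{16}
$$

The second RH neutrino is confined as well. Let $M_U$ denote any of the upper bounds (14)–(16). Since $m\le M_1\le M_U$, the right-hand side of Eq. (8) is at most $M_U^3\ln(\Lambda/M_U)$. Repeating the derivation of Eq. (8) with the second inequality of Eq. (7) gives

$$
M_2\lesssim(0.058/0.0086)^{1/3}M_U\simeq1.9\,M_U .
$$

The result is therefore also relevant when $N_2$ produces the asymmetry.

### B. Flavour regimes

Table I shows the bounds for five illustrative spectra.

| | $f_{\rm low}$ | $\kappa$ | $f_{\rm high}$ | $M_L$ | Eq. (14) | Eq. (15) | Eq. (16) | Regime |
|---|---|---|---|---|---|---|---|---|
| S1 | 1 μHz | 300 | 10 Hz | $4.4\times10^6$ | $3.5\times10^7$ | $8.4\times10^8$ | $3.3\times10^7$ | 3FL |
| S2 | 0.1 mHz | 30 | 100 Hz | $4.4\times10^7$ | $3.7\times10^8$ | $5.5\times10^9$ | $4.4\times10^8$ | 3FL |
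| S3 | 3.6 mHz | 9.6 | 212 Hz | $5.0\times10^8$ | $1.5\times10^9$ | $2.4\times10^{10}$ | $3.3\times10^9$ | 3FL or 2FL |
| S4 | 10 mHz | 30 | 3 kHz | $4.4\times10^9$ | $1.0\times10^{10}$ | $3.7\times10^{10}$ | $6.0\times10^9$ | 2FL |
| S5 | 1 Hz | 10 | not seen | $1.5\times10^{11}$ | – | $2.5\times10^{11}$ | $8.2\times10^{10}$ | 2FL |

*Table I. Bounds on $M_1$ in GeV, for $\Delta=\chi=1$ and $v_{\max}=10^{14}$ GeV. The lower bound is $M_L/\eta$. The last column allows for $\eta=2.45$ and does not use Eq. (16).*

For the same values of $\Delta$, $\chi$ and $v_{\max}$, the bounds give the following criteria.

- The regime is 3FL if $f_{\rm high}<480~{\rm Hz}\;\kappa^{-1/3}(f_{\rm low}/{\rm mHz})^{-2/3}$, or if $f_{\rm low}<1.5~\mu$Hz. For $d\ge25$ it is enough that $f_{\rm low}<0.42$ mHz.
- The regime is not 3FL if $\kappa f_{\rm low}>0.17$ Hz. The threshold falls to 0.07 Hz when the condensate is absorbed.
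- The regime is not 1FL if $f_{\rm low}<28$ Hz.

A spectrum that meets the last two criteria identifies the 2FL regime. This includes S5, whose first peak lies in the Hz range that Ref. [1] associates with 1FL.

The window also limits the strength of the imprint. Eliminating $f_{\rm low}$ between Eq. (13) and either Eq. (15) or Eq. (16), we obtain

$$
\kappa\le4.5\times10^4\,\eta\,\Delta\,\ell\;\frac{v_{\max}}{10^{14}~{\rm GeV}}\Big(\frac{10^9~{\rm GeV}}{M_1}\Big)^{3/2},\tag{17}
$$

$$
\kappa\le1.6\times10^2\,\eta\,\Delta\,\ell\,\Big(\frac{10^9~{\rm GeV}}{M_1}\Big)^{5/6}\qquad(d\ge25).\tag{18}
$$

Ref. [1] observed at fixed $g$ that lighter neutrinos can distort the spectrum more strongly. Eqs. (17) and (18) turn this trend into a ceiling valid for all couplings. For $M_1\ge10^{12}$ GeV, with $\Delta=1$ and $v\le10^{14}$ GeV, they give $\kappa\lesssim6$ in general and $\kappa\lesssim2$ for $d\ge25$. A prolonged matter epoch thus excludes one-flavour leptogenesis.

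### C. Attainability of the window

Eq. (14) becomes an equality under three conditions: $T_R=T_c$, the neutrino loop accounts for the whole width, and the RH neutrinos are degenerate with $\sum_i\tilde m_i$ at its minimum. In that case the three frequencies give the common mass at known $\chi$, whatever the value of $g$.

Otherwise a real degeneracy remains, as an explicit family shows. Take $m=5\times10^8$ GeV and $v=2\times10^{11}$ GeV, so that $\lambda=3.1\times10^{-6}$. Take three nearly degenerate neutrinos with $\sum_i\tilde m_i$ close to its minimum, and let their mass vary from $5\times10^8$ to $1.5\times10^9$ GeV. At each mass, fix $g$ by $\chi=1$, and set $T_R=T_c=2.4\times10^{10}$ GeV.

Along this family $g$ goes from 0.0145 to 0.0141. Throughout, $d\ge34$, $T_c>4M_{Z'}$ and $M_{Z'}>11m$, so $Y\simeq Y_{\rm th}$. The neutrino loop $\mu_N$ grows from 1 GeV to 26 GeV. At each mass we choose $\lambda_p$ so that $\mu$ equals the latter value. Then $\mu_{\rm rest}\ge0$, and assumption 4 holds with $\Delta=1$.

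All members of the family have the same $\Gamma$, $mY$ and $T_R$, to the accuracy with which $Y=Y_{\rm th}$. They all produce the spectrum S3, and their masses fill the interval from $M_L$ to the bound (14).

Apart from the factor $\eta$, neither bound can therefore be improved as a general statement about the three frequencies. The family also crosses $10^9$ GeV. Some spectra are thus compatible with both 3FL and 2FL, however precisely the three frequencies are measured.

We close this section with four remarks.

First, assumption 4 is needed for the upper bounds, since $\lambda_p$ can be tuned to cancel $\mu_N$. The dependence on it is mild. Taking $\Delta=10$ weakens Eqs. (14), (15) and (16) by factors of 2.2, 2.5 and 3.5. Specifying the portal just above the heavy masses, so that $L_1\sim1$, costs factors of about 2.5, 3 and 4.5. The lower bound depends on neither $\Delta$ nor $\Lambda$.

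Second, the lower bound needs $m\le M_1$. If $\phi\to N_1N_1$ is open, as in the low-scale scenario of Ref. [5], $N_1$ can be much lighter than $M_L$. We have also not computed $Y$ for $d<25$. There the value of $\eta$ rests on assumption 3.

Third, the matter epoch does not move the flavour boundaries. Once the scalar is non-relativistic, its energy density relative to radiation is $T_{\rm dom}/T\le\eta M_1/(290\,T)$. This is at most 13% for $T\ge M_1/15$, so the asymmetry is produced during radiation domination. We have not imposed its observed value, which must be reached after dilution by $\kappa$ and may restrict the window further.

Finally, the numerical coefficients carry the uncertainty of a leading-logarithmic treatment, and the flavour boundaries are themselves gradual. As in Ref. [1], we assume that the breaks come from the expansion history and not from the primordial spectrum. We make no new detector forecast. Eqs. (13)–(16) apply to whatever frequencies an analysis such as that of Ref. [6] reconstructs.

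## V. Summary

We have shown that GW tomography of flavoured leptogenesis does not require knowledge of the $B-L$ couplings, the seesaw Yukawa matrix or the size of the Higgs portal. Under the four assumptions of Sec. II, the first peak and the dip bound the lightest RH neutrino mass from below, Eq. (13). Together with the second peak they bound it from above, Eq. (14). If the second peak is out of reach, a limit on cosmic strings or thermalisation of the scalar supplies the upper bound instead.

For the examples in Table I the window spans about one decade or less, up to the factor $\eta\le2.45$. This is often enough to identify the three-flavour or two-flavour regime. An explicit family fills the window and shows that an ambiguous region remains. The bounds also limit the entropy production, and they rule out a prolonged scalar epoch in the one-flavour regime for $v\lesssim10^{14}$ GeV.

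At the three-flavour benchmarks of Ref. [1], the condensate is replaced by a thermal relic and gauge loops outweigh the neutrino contribution to the portal. These effects change the point-by-point relation between masses and frequencies, but the window derived here allows for both.

## Appendix A: Absorption and thermalisation of the scalar

In this appendix $M\equiv M_{Z'}$. We use Maxwell–Boltzmann statistics and neglect thermal masses, so the rates are accurate to some tens of percent. We also neglect kinetic mixing, which can reduce the sum of squared charges by at most a factor of two.

The $B-L$ charges of the SM Weyl fermions satisfy $\sum q^2=13$, so

$$
\Gamma_{Z'}=\frac{13g^2M}{24\pi}.
$$

For $d\ge25$ we have $\Gamma_{Z'}/\mathcal H(M)=0.025\,d/g^2\gg1$, and the gauge bosons are in equilibrium.

**The condensate.** The mechanism is the standard dissipation caused by the delayed response of a heavy thermal species [17]. A small homogeneous oscillation $\phi\propto\cos mt$ shifts the energy of a $Z'$ of momentum $P$ by

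$$
\delta E=\frac{M^2\phi}{Ev}.
$$

For $m\ll T$, the equilibrium occupation $n=e^{-E/T}$ shifts by $-n\,\delta E/T$. Decays and inverse decays make the actual occupation relax towards this value at the rate $\gamma=\Gamma_{Z'}M/E$. At frequency $m$ the response is

$$
\delta n=-\frac nT\,\frac{\gamma}{\gamma-im}\,\delta E .
$$

The work done per mode and per unit time is

$$
\langle\delta\dot E\,\delta n\rangle=\frac nT\,\langle\delta E^2\rangle\,\frac{\gamma m^2}{m^2+\gamma^2}.
$$

We sum over three polarisations and divide by the condensate energy density $m^2\langle\phi^2\rangle$. Smoothness ensures $\gamma\ll m$, and the energy damping rate is

$$
\gamma_0=\frac{3M^5\Gamma_{Z'}}{v^2m^2T}\int\frac{d^3P}{(2\pi)^3}\frac{e^{-E/T}}{E^3}.
$$

We integrate over time with $|dt|=M_P\,dT/(bT^3)$. The integral is dominated by $T\lesssim M$, well inside the broken phase, so we may extend it to all temperatures. Using

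$$
\int_0^\infty\frac{dT}{T^4}\,e^{-E/T}=\frac2{E^3},\qquad\int_0^\infty\frac{P^2\,dP}{E^6}=\frac{\pi}{16M^3},
$$

we find

$$
D_0=\frac{3M^2\Gamma_{Z'}M_P}{16\pi b\,v^2m^2}=\frac{13}{64\pi^2b}\,d\,\frac{M^2}{m^2}.
$$

This is the first expression in Eq. (5).

**Thermal quanta.** The process $\phi f\to Z'f$ proceeds by $t$-channel $Z'$ exchange, with a $\phi Z'Z'$ vertex $2M^2/v$. In this paragraph $s$ and $t$ are Mandelstam variables. For one Weyl fermion of charge $q$ and for $m\ll M$, the squared amplitude summed over polarisations is

$$
\sum|\mathcal A|^2=\frac{4M^4g^2q^2}{v^2}\;\frac{-t+(s-M^2)(s+t)/M^2}{(t-M^2)^2}.
$$

Integration over $-(s-M^2)\le t\le0$ gives $\sigma=g^2q^2S(s/M^2)/(4\pi v^2)$. Here $S(x)=0$ for $x<1$, while for $x\ge1$

$$
S(x)=1-\frac1x-\frac2{x^2}+\frac2{x^3}-\frac{(x-2)\ln x}{x^2}\le1 .
$$

Summing over fermions and antifermions, a scalar of momentum $p=\xi T$ is absorbed at the rate

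$$
\gamma_p=\frac{26g^2}{4\pi v^2}\,\frac{T^3}{\pi^2}\int_0^\infty dw\,w\,e^{-w}\,S(4\xi wu^2),\qquad u=\frac TM .
$$

We average over $\xi$ with weight $\xi^2e^{-\xi}/2$ and keep only $T\le2M\le T_c/2$. This gives

$$
D_1\ge\frac{13\,d}{\pi^3b}\int_0^2du\,\langle S\rangle\ge\frac{13\,d}{\pi^3b}\Big[2-\int_0^\infty du\,\langle1-S\rangle\Big].
$$

The last integral factorises, with

$$
\int_0^\infty[1-S(z^2)]\,dz=\frac{172}{45},\qquad\big\langle(4\xi w)^{-1/2}\big\rangle=\frac{3\pi}{32}.
$$

Hence

$$
D_1\ge\frac{13\,d}{\pi^3b}\Big(2-\frac{43\pi}{120}\Big)=0.107\,d .
$$

Other scattering channels only increase the rate.

## Appendix B: The gauge contribution to the portal

We evaluate the two-loop vacuum diagram of Ref. [14], in which a top loop is inserted on a $Z'$ line. In Euclidean space it reads

$$
V=\frac32\int\frac{d^4Q}{(2\pi)^4}\frac{Q^2\,\Pi(Q^2)}{Q^2+M_{Z'}^2},\qquad\Pi=-\frac{g^2}{6\pi^2}\int_0^1dx\,x(1-x)\ln\frac{m_t^2+x(1-x)Q^2}{\Lambda^2}.
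$$

The term of $\Pi$ linear in $m_t^2=y_t^2H^\dagger H$ is $-g^2m_t^2/(6\pi^2Q^2)$. It gives

$$
V\supset\frac{g^2m_t^2M_{Z'}^2}{32\pi^4}\ln\frac{\Lambda}{M_{Z'}} .
$$

Differentiating $M_{Z'}^2=4g^2(v+\phi)^2$ with respect to $\phi$, we obtain at leading-logarithmic order

$$
\mu_{Z'}=\frac{g^4y_t^2\,v}{4\pi^4}\ln\frac{\Lambda}{M_{Z'}} .
$$

With the high-scale value $y_t^2\simeq0.27$, this is 4.4 GeV at BP3a and 10 GeV at BP3b. The corresponding minimal values of $\mu_N$ are 0.10 GeV and 0.04 GeV.

Running kinetic mixing adds a term of the opposite sign [18]. It can be of comparable size, and it depends on the mixing at $\Lambda$. The total gauge contribution is therefore not fixed by $g$ and $v$, and we leave it in $\mu_{\rm rest}$.
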